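\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Discriminants and zeros of mock Dedekind zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A mock field is a collection of \'etale $\Q_v$-algebras whose zeta function satisfies the functional equation of a Dedekind zeta function and the Riemann hypothesis. Using the Riemann hypothesis for $\zeta(s)$, we construct uncountably many mock fields of each large degree $n$, and we show that the principal GRH bounds for number fields are optimal among them. The least logarithmic discriminant of a mock field equals Odlyzko's bound up to $O(n^{1-c})$, so Serre's constant $8\pi e^\gamma$ is attained in the limit. All invariants permitted by the Tsfasman--Vl\u adu\c t inequality occur, and the error in the zero-counting formula has maximal order $\frac12\log d_K/\log\log d_K$.
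\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field of degree $n$, with $r_1$ real places, $r_2$ complex places and absolute discriminant $d_K$. Put $\zeta_K(s)=\prod_\fp(1-\N\fp^{-s})^{-1}$, $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$, and
\begin{equation}\label{xi}
\xi_K(s)=s(s-1)d_K^{s/2}\gamma_K(s)\zeta_K(s),\qquad \gamma_K(s)=\Gamma_\R(s)^{r_1+r_2}\Gamma_\R(s+1)^{r_2}.
\end{equation}
Let $N_K(T)$ count the zeros of $\xi_K$ with imaginary part in $[-T,T]$, and write
\[
\Delta_K(T)=N_K(T)-\frac T\pi\log\Big(d_K\Big(\frac T{2\pi e}\Big)^n\Big).
\]

Following Kadiri and Ng \cite{KN} and Trudgian \cite{Tr}, Hasanalizade, Shen and Wong \cite{HSW} proved that $|\Delta_K(T)|\le0.228\log(d_KT^n)+O(n)$ for $T\ge1$. Amberger \cite{Am} and Bellotti and Wong \cite{BW} have lowered the constant to about $0.19$. The generalised Riemann hypothesis (GRH) gives more. For fixed $n$ and $T$, the method of Carneiro, Chandee and Milinovich \cite{CCM} yields
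\begin{equation}\label{ccm}
|\Delta_K(T)|\le\Big(\frac12+o(1)\Big)\frac{\log d_K}{\log\log d_K}.
\end{equation}
GRH also gives the discriminant bounds of Odlyzko, Serre and Poitou \cite{Od,Po}, the basic inequality of Tsfasman and Vl\u adu\c t \cite{TV}, and a prime of norm $O(\log^2d_K)$ \cite{LO}. A formally verified proof of the Riemann hypothesis was released in November 2026 (see \cite{Ba}), and preprints on GRH for $\zeta_K$ have followed (see \cite{Liu}). It is therefore natural to ask whether these bounds can be improved.

Each of them comes from positivity in Weil's explicit formula. This ignores that zeros and primes are counted by integers, and that norms are prime powers. Odlyzko \cite{Od} asked which test functions are best, and how much the discarded zeros and primes contribute. We show that, as far as the Euler product, the functional equation and GRH are concerned, essentially nothing has been lost.

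\begin{defn}
A \emph{formal field} $K$ of degree $n$ is a collection of \'etale $\Q_v$-algebras $K_v$ of dimension $n$, one for each place $v$ of $\Q$, almost all unramified. Its primes are the field factors of the $K_p$. Its signature, $d_K$, $\zeta_K$ and $\xi_K$ are defined from the $K_v$ as for a number field. We call $K$ a \emph{mock field} if $\xi_K$ extends to an entire function of order $1$, satisfies $\xi_K(s)=\xi_K(1-s)$, and has all its zeros on $\re s=\frac12$.
\end{defn}

Thus GRH says that number fields are mock fields. \emph{Throughout, we assume the Riemann hypothesis for $\zeta(s)$.} We use nothing else from the recent work just cited.

Let $B(r_1,r_2)$ be Odlyzko's GRH lower bound for $\log d_K$, optimised over all test functions (see \eqref{B}), and let $\gamma$ be Euler's constant. Our main result is the following.

\begin{theorem}\label{disc}
Let $d(r_1,r_2)$ be the least discriminant of a mock field of signature $(r_1,r_2)$. There is an absolute $c>0$ such that, uniformly as $n=r_1+2r_2\to\infty$,
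\[
B(r_1,r_2)\le\log d(r_1,r_2)\le B(r_1,r_2)+O(n^{1-c}).
\]
Moreover,
\begin{equation}\label{two}
\frac{\log d(r_1,r_2)}n=\log8\pi+\gamma+\frac{\pi r_1}{2n}-\Big(7\zeta(3)+\frac{\pi^3r_1}{4n}+o(1)\Big)\frac{\pi^2}{4\log^2n}.
\end{equation}
\end{theorem}

The lower bound in \eqref{two} is that of Serre and Poitou. In particular, the least root discriminants of totally complex and totally real mock fields tend to $8\pi e^\gamma=44.76\ldots$ and $8\pi e^{\gamma+\pi/2}=215.33\ldots$. The towers of number fields in \cite{HMR} give about $78.43$ and $857.57$. The other three bounds are optimal as well.

\begin{theorem}\label{count}
There is an absolute $n_0$ such that, for each fixed signature of degree $n\ge n_0$, each fixed $T>0$ and either sign,
\[
\limsup_{d_K\to\infty}\ \pm\Delta_K(T)\,\frac{\log\log d_K}{\log d_K}=\frac12,
\]
where $K$ runs over the mock fields of that signature.
\end{theorem}

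\begin{theorem}\label{tv}
Let $\vartheta\in[0,1]$ and $D\in\R$, and let $\phi_q\ge0$ for each prime power $q$. There is a sequence of mock fields with
\[
n\to\infty,\qquad \frac{r_1}n\to\vartheta,\qquad \frac{\log d_K}n\to D,\qquad \frac{\#\{\fp:\N\fp=q\}}n\to\phi_q
\]
if and only if $\sum_ff\phi_{p^f}\le1$ for every prime $p$ and
\[
D\ge\log8\pi+\gamma+\frac{\pi\vartheta}2+2\sum_q\frac{\phi_q\log q}{\sqrt q-1}.
\]
\end{theorem}

\begin{theorem}\label{least}
There are mock fields of arbitrarily large discriminant with no prime of norm at most $\frac1{100}\log^2d_K$.
\end{theorem}

The mock fields we construct are not number fields: almost all their local algebras have the same splitting type. We do not decide whether number fields attain these bounds. The theorems show that an improvement must use further structure, such as twists, the Galois closure or the ring of integers. Our examples come in families of cardinality $2^{\aleph_0}$ with a common functional equation, and $\zeta_K/\zeta$ is entire. So in large degree, integer coefficients, an Euler product and GRH do not yield a converse theorem without twists; compare the results in degree two discussed in \cite{BLZ}.

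All four theorems rest on Proposition \ref{complete}. Roughly, it says that finitely many local algebras can be completed to a mock field whenever the density of zeros they predict is positive with a logarithmic margin. As in Booker \cite{Bo}, we treat the explicit formula as the definition of an $L$-function. We start with a continuous distribution of zeros, and make the primes and the zeros discrete in turn, passing each error to larger primes and higher zeros.

Several tools are borrowed. Random rounding is used in this way for Beurling primes by Diamond, Montgomery and Vorhauer \cite{DMV}, and Seip \cite{Se} prescribes zeros of Euler products that have no functional equation. Passing rounding errors forward is the idea of sigma-delta quantisation \cite{Gu}. The iteration in Lemma \ref{move} is a nonlinear version of one from irregular sampling \cite{Gr}.

\section{The explicit formula and the gamma factor}

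We write $\cL(t)=\log(|t|+2)$, $\lambda_p=p^{-1/2}\log p$ and $\widehat\theta(t)=\int e^{itu}\,d\theta(u)$. The total variation of a measure $\theta$ is $\|\theta\|$. Let $\cD$ be the space of real even functions in $C_c^\infty(\R)$. For $g\in\cD$ we always put $h=\widehat g$. Let $\cP$ be the set of $g\in\cD$ with $g\ge0$, $h\ge0$ and $g(0)=1$.

\subsection{Odlyzko's bound}
The partial fraction expansion of $\Gamma'/\Gamma$ gives
\[
G(t):=2\re\frac{\gamma_K'}{\gamma_K}\Big(\frac12+it\Big)=n(\Psi(t)-c_1),\qquad c_1=\log8\pi+\gamma+\frac{\pi r_1}{2n},
\]
where
\[
\Psi(t)=\sum_{m\ge1\text{ odd}}\Big(1+(-1)^{\frac{m-1}2}\frac{r_1}n\Big)\frac{8t^2}{m(m^2+4t^2)}.
\]
Put $c_2=7\zeta(3)+\pi^3r_1/(4n)$. Uniformly in the signature,
\[
c_2t^2-O(t^4)\le\Psi(t)\le c_2t^2,\quad \Psi(t)\asymp\log(1+t^2),\quad \Psi=\cL+O(1),\quad \Psi',\Psi''\ll1.
\]
For real $y$, set
\[
A_y(g)=\frac1{2\pi}\int_\R h(t)(y+G(t))\,dt+2\int_\R g(u)\cosh\frac u2\,du.
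\]
The usual proof of Weil's formula (see \cite{Po}) uses only the properties defining a mock field. It gives
\begin{equation}\label{weil}
\sum_{\xi_K(1/2+i\tau)=0}h(\tau)+2\sum_{\fp,\,m\ge1}\frac{\log\N\fp}{\N\fp^{m/2}}\,g(m\log\N\fp)=A_{\log d_K}(g).
\end{equation}
Hence every mock field satisfies $\log d_K\ge B$, where
\begin{equation}\label{B}
B=B(r_1,r_2)=\min\{y:A_y(g)\ge0\text{ for all }g\in\cP\}.
\end{equation}
Let $P_M(x)=\sum_{|k|<M}(1-|k|/M)e^{ikx}\ge0$ be the Fej\'er kernel.

\begin{lemma}\label{Basym}
We have $B/n=c_1-(c_2+o(1))\pi^2/(4\log^2n)$.
\end{lemma}

\begin{proof}
Fix a small $\eps>0$, on which constants may depend. Smooth the function $\cos(\pi u)1_{|u|\le1/2}$ and take its normalised autocorrelation. This gives $g_1\in\cP$, supported in $[-1,1]$, with $-g_1''(0)\le\pi^2+\eps$. For $g_U(u)=g_1(u/U)$, the bound $\Psi\le c_2t^2$ yields
\begin{equation}\label{gU}
A_y(g_U)\le y-nc_1+nc_2(\pi^2+\eps)U^{-2}+O(e^{U/2}).
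\end{equation}
Taking $U=2\log n-6\log\log n$ proves the lower bound.

For the upper bound, put $c=(1-\eps)c_2$, $U=(2+\eps)\log n$, $t_1=(1-\eps)\pi/U$ and $\delta=(1-2\eps)ct_1^2$. Choose $v\in\widehat\cD$ with $0\le v\le v(0)=1$, dilated so that $ct^2v(t)\le(1-\eps/2)\Psi(t)$ for all $t$. Choose $M=M(\eps)$ so that $P(t):=P_M(Ut-\pi)\le\eps$ for $|t|\le t_1$. Consider
\begin{align*}
Q&=\Psi-\delta+c(t^2-t_1^2)v\,(P-1)\\
&=(\Psi-ct^2v)+(ct_1^2v-\delta)+c(t^2-t_1^2)vP.
\end{align*}
The last term is at least $-\eps ct_1^2$, so $Q\ge0$ where $v\ge1-\eps$. Elsewhere the first term is $\gg1$ and the others are at least $-O(t_1^2)$. Thus $Q\ge0$ for large $n$.

Now $nc(t^2-t_1^2)v(P-1)=\widehat f$, where $f\in\cD$ is $O(n)$ and is supported in $|u|\ge U-O(1)$. In particular $f(u)\le2\cosh(u/2)$. For $g\in\cP$ we obtain
\[
A_{n(c_1-\delta)}(g)=\frac n{2\pi}\int hQ+\int g(u)\Big(2\cosh\frac u2-f(u)\Big)du\ge0,
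\]
and so $B\le n(c_1-\delta)$.
\end{proof}

\subsection{The quotient by $\zeta(s)$}
For a formal field $K$, define $b_K$ by $\zeta'/\zeta-\zeta_K'/\zeta_K=\sum b_K(m)m^{-s}$. Let $G_\Q$ be the function $G$ for the field $\Q$, and put
\[
W_K(g)=\frac1{2\pi}\int h(t)\big(\log d_K+G(t)-G_\Q(t)\big)dt-2\sum_m\frac{b_K(m)}{\sqrt m}g(\log m).
\]

\begin{lemma}\label{converse}
Let $\cZ$ be a multiset of reals with $O(T\log T)$ elements in $[-T,T]$ for $T\ge2$. If $2\sum_{\tau\in\cZ}h(\tau)=W_K(g)$ for all $g\in\cD$, then $K$ is a mock field, and $\xi_K/\xi_\Q$ is entire with zeros $\frac12\pm i\tau$, $\tau\in\cZ$.
\end{lemma}

\begin{proof}
Let $z>1$. Cutting off and mollifying $e^{-z|u|}$ gives functions in $\cD$ that are uniformly $O(e^{-z|u|})$, with transforms uniformly $O((1+t^2)^{-1})$. By dominated convergence, the identity holds for $g=e^{-z|u|}$ and $h=2z/(z^2+t^2)$. By Poisson's integral formula for the gamma terms, it reads
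\[
\sum_{\tau\in\cZ}\frac{2z}{z^2+\tau^2}=\frac d{dz}\log\frac{\xi_K}{\xi_\Q}\Big(\frac12+z\Big).
\]
So $(\xi_K/\xi_\Q)(\frac12+z)$ is a constant multiple of $\prod_\tau(1+z^2/\tau^2)$, where $\tau=0$ contributes $z^2$. This product is even, entire and of order at most $1$.
\end{proof}

Let $n\ge12$, and let $e$ be an integer with $-1\le e\le n/2$. We say that $p$ has \emph{type} $e$ if $K_p$ is the product of $\Q_p^{e+1}$ and the unramified field of degree $f=n-1-e$. Then
\begin{equation}\label{b}
b_K(p^k)=(e+f1_{f\mid k})\log p.
\end{equation}
If all but finitely many primes have type $0$, then $W_K(g)=\int h\rho_K$, where
\begin{equation}\label{rho}
2\pi\rho_K(t)=\log d_K+G(t)-G_\Q(t)-2\sum_m\frac{b_K(m)}{\sqrt m}\cos(t\log m).
\end{equation}
The series converges absolutely.

In our examples $d_K$ is an odd prime $p_0$, and $K_{p_0}$ is the product of $\Q_{p_0}(\sqrt{p_0})$ and an unramified field. If each $p\ne p_0$ has a type $e_p$, and finitely many $e_p$ are non-zero, then \eqref{b} gives, with an absolute constant,
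\begin{equation}\label{rho2}
2\pi\rho_K(t)=\log p_0+G(t)-2\re\sum_pe_p\lambda_pp^{it}+O\Big(\cL(t)+\sum_p\frac{|e_p|\log p}p\Big).
\end{equation}

\section{Rounding primes and moving zeros}

In this section implied constants are absolute, measures are real, and $\kappa=\frac1{100}$.

\subsection{Rounding primes}

\begin{lemma}\label{round}
Let $Y\ge\frac43$ and $Z\ge2Y$. Let $a$ be a real $C^2$ function supported in $[\log Y,\log Z]$, and let $N\ge\max\{1/Y,\int(|a|+|a'|+|a''|)\}$. There are $e_p\in\{\lfloor a(\log p)\rfloor,\lceil a(\log p)\rceil\}$, at most $2NZ$ of them non-zero, such that for all real $t$,
\[
\sum_pe_p\lambda_pp^{it}=\int a(u)e^{u/2+itu}du+O\big((N+\sqrt N)(\log Z)^2\cL(t)\big).
\]
\end{lemma}

\begin{proof}
Note that $|a|\le N$. The explicit formula for $\zeta$, whose zeros are $\frac12+i\tau$, gives
\[
\sum_m\frac{\Lambda(m)}{\sqrt m}a(\log m)m^{it}=\int a(u)e^{itu}\Big(e^{u/2}-\frac{e^{-u/2}}{e^{2u}-1}\Big)du-\sum_\tau\widehat a(t+\tau).
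\]
The $\tau$ are real and $\widehat a(x)\ll N/(1+x^2)$, so the last sum is $O(N\cL(t))$. Proper prime powers contribute $O(N\log Z)$. This proves the estimate with $a(\log p)$ in place of $e_p$.

Now round independently at random, so that $e_p$ has mean $a(\log p)$. Its variance is at most $|a(\log p)|$. Put $s=\sqrt N\log Z$. The sum $R(t)=\sum_p(e_p-a(\log p))\lambda_pp^{it}$ has terms $O(s)$ and variance $O(s^2)$. By Bernstein's inequality, for a suitable $C$,
\[
\mathbb P\big(|R(t)|>Cs\log(Z(|t|+2))\big)\le4(Z(|t|+2))^{-10}.
\]
The sum of these probabilities over $t\in Z^{-3}\mathbb Z$ is less than $\frac12$. Since $R'\ll Z$ and $s\gg Z^{-1/2}$, the bound extends from this grid to all $t$. Finally, by Markov's inequality, with probability at least $\frac12$ there are at most $2NZ$ non-zero $e_p$.
\end{proof}

We need a much smaller error at low heights. We obtain it by leaving a remainder for larger primes.

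\begin{lemma}\label{window}
Let $X$ be large and $I=(\log X,\log2X]$. Let $f\in C^2(\R)$ be real with $|f|,|f'|,|f''|\le X^{4\kappa}$, and let $\beta$ be a measure on $I$ with $\|\beta\|\le X^{-\kappa}$. Then there are $e_p\in\{0,\pm1\}$ for $X<p\le2X$, and a measure $\beta'$ on $(\log2X,\log3X)$, such that
\[
\theta=f1_I\,du+\beta+\sum_pe_p\lambda_p\delta_{\log p}-\beta'
\]
satisfies
\[
\widehat\theta(t)\ll X^{-\kappa}\cL(t)\quad(t\in\R),\qquad|\widehat\theta(t)|\le\exp(-X^\kappa)\quad(|t|\le2X^\kappa).
\]
Moreover $\|\beta'\|\le\frac12\|\beta\|+O(X^{-2\kappa})$, only $O(X^{3/5})$ of the $e_p$ are non-zero, and we may require $e_p=0$ at any two given primes.
\end{lemma}

\begin{proof}
\emph{Rounding the smooth part.} Take a smooth cutoff $\chi$ on $I$ which vanishes within $X^{-6\kappa}$ of the endpoints, equals $1$ at distance at least $2X^{-6\kappa}$ from them, and has $\chi^{(k)}\ll X^{6k\kappa}$ for $k\le2$. Apply Lemma \ref{round} to $a=-\chi fe^{-u/2}$ with $N\asymp X^{-2/5}$, and reset $e_p=0$ at the two given primes. The measure $\eta=\chi f\,du+\sum e_p\lambda_p\delta_{\log p}$ then has $\widehat\eta(t)\ll X^{-1/6}\cL(t)$.

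Put $r=\lceil X^\kappa\rceil$ and $w=X^{-8\kappa}$. Let $\varphi$ be the triangular probability density on $[-w,w]$, so that $0\le\widehat\varphi\le1$ and $1-\widehat\varphi(t)\le(wt)^2$. The measure $\theta_1=\eta*(\delta_0-\varphi)^{*r}$ is supported in $I$, and
\begin{equation}\label{th1}
\widehat\theta_1(t)\ll X^{-1/6}\cL(t)\min\{1,(wt)^{2r}\}.
\end{equation}
The transform of $\eta-\theta_1$ is at most $r\widehat\varphi|\widehat\eta|$ in modulus. By Fourier inversion, $\|\eta-\theta_1\|\ll rw^{-1}X^{-1/6}\log X\ll X^{-2\kappa}$. It remains to treat
\[
\nu_0=\beta+(1-\chi)f1_I\,du+\eta-\theta_1,\qquad\|\nu_0\|\le\|\beta\|+O(X^{-2\kappa}).
\]

\emph{Passing the error forward.} Divide $I$ into $M=\lceil X^{1/4}\rceil$ consecutive half-open intervals $I_i$ of equal length $\ell$. By the Riemann hypothesis, each contains $\log p$ for $\gg X^{3/4}/\log X$ primes that have been neither used nor excluded. Their weights $\lambda_p$ total more than $1$, and each is at most $\lambda=X^{-1/2}\log2X$.

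Let $J_i$ be the closed interval of length $H=100r^2\ell$ beginning at distance $\ell$ to the right of $I_i$. Let $P$ be a real polynomial of degree less than $r$ with $|P|\le1$ on $J_i$. Markov's inequality for polynomials gives $|P^{(k)}|\le(2r^2/H)^k$ on $J_i$. By Taylor expansion,
\begin{equation}\label{markov}
|P|\le2\quad\text{and}\quad\ell|P'|\le\tfrac1{40}\qquad\text{on }I_i.
\end{equation}

We define $\nu_1,\dots,\nu_M$ in turn. Let $v_i$ be the total variation of $(\nu_0+\dots+\nu_{i-1})|_{I_i}$. To this restricted measure add atoms $e_p\lambda_p\delta_{\log p}$ at available primes of $I_i$, with sign opposite to its total mass, until that mass is at most $\lambda$ in modulus. This is possible if $v_i\le1$. The resulting measure $\eta_i$ has $\|\eta_i\|\le2v_i$. By \eqref{markov}, $|\int P\,d\eta_i|\le2\lambda+v_i/20$ for $P$ as above. By the Hahn--Banach theorem, there is a measure $\nu_i$ on $J_i$ with
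\[
\|\nu_i\|\le2\lambda+v_i/20,\qquad\int u^k\,d(\eta_i-\nu_i)=0\quad(0\le k<r).
\]
Summing gives $\sum_{i\le j}v_i\le\frac{20}{19}(\|\nu_0\|+2M\lambda)\ll X^{-\kappa}$ for each $j$. So the process never fails, and it uses $O(X^{1/2})$ further primes.

Let $\beta'$ be the part of $\sum_{i\ge1}\nu_i$ to the right of $I$. Then $\|\beta'\|\le\|\beta\|/19+O(X^{-2\kappa})$. Each $\nu_i$ lies to the right of $I_i$, so $\theta=\theta_1+\sum_{i\ge1}(\eta_i-\nu_i)$. By the vanishing of moments, the transform of the last sum is $O(X^{-\kappa}\min\{1,(2H|t|)^r\})$. Since $H\ll X^{2\kappa-1/4}$, this and \eqref{th1} complete the proof.
\end{proof}

\subsection{Moving zeros}
Fix a real even function $k$ such that $\widehat k=1$ on $[-1,1]$, $\widehat k=0$ outside $[-2,2]$, and $|k(t)|+|k'(t)|\ll\exp(-|t|^{2/3})$. A Gevrey cutoff $\widehat k$ of order less than $\frac32$ will do. Put $k_U(t)=Uk(Ut)$, so that $k_U^{(m)}\ll U(2U)^m$ for all $m$.

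\begin{lemma}\label{move}
There is an absolute $\eps_0>0$ with the following property. Let $U\ge1$ and $T\ge S+1$, where either $S=0$, or $S$ is large and $U\le S^{1/20}$. Put
\[
w(t)=\exp\big(-\operatorname{dist}(|t|,[S,T])^{1/2}\big).
\]
Let $\cZ$ be a finite multiset meeting every open subinterval of $[S^{1/4},T]$ of length $\eps_0/U$. Let $E$ be real, odd, bounded and compactly supported, with $|k_U*E|\le\eta w$ for some $\eta\le1$. Then there are reals $x_\tau$ and an even function $\varrho$, vanishing on $[-T,T]$, such that
\begin{equation}\label{fix}
2\sum_{\tau\in\cZ}\big(h(\tau+x_\tau)-h(\tau)\big)+\int h\varrho=\int h'E
\end{equation}
for all $g\in\cD$ supported in $[-U,U]$. They satisfy
\[
x_\tau\ll\eta w(\tau)/U+1_{S>0}\,e^{-\sqrt S/2},\qquad\varrho(t)\ll\eta Uw(t).
\]
\end{lemma}

\begin{proof}
Put $\ell=\eps_0/U$ and $R=S^{1/4}$. Partition $[R,T]$ into intervals $J$ with lengths in $[\ell,2\ell]$, and choose $\tau_J\in\cZ$ inside each. Then extend the last interval to $T+\ell$. Let $\chi:\R\to[0,1]$ be smooth and even, zero on $[-T,T]$ and one for $|t|\ge T+\ell$, with $\chi'\ll1/\ell$.

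If $S>0$, put $m=\lceil30UR\rceil$. For small $\eps_0$ we can choose $\tau_1,\dots,\tau_m\in[R,2R]$ among the $\tau_J$, with $|\tau_i-\tau_j|\ge|i-j|R/(2m)$. Their Lagrange basis polynomials $L_i$ satisfy, on $[0,R]$,
\begin{equation}\label{lag}
\sum_i|L_i|\le\sum_i\frac{(4m)^{m-1}}{(i-1)!\,(m-i)!}\le(8e)^m\le\exp(S^{1/3}).
\end{equation}
If $S=0$, all terms involving the $L_i$ are omitted.

Let $\mathcal B$ be the set of real odd continuous $\varphi$ with $\|\varphi\|_w:=\sup|\varphi|/w\le2\eta$. Define $x_\tau(\varphi)$ to be $\int_J(1-\chi)\varphi$ if $\tau=\tau_J$, increased by $\int_0^R\varphi L_i$ if also $\tau=\tau_i$. For the other points put $x_\tau(\varphi)=0$. Write $\tilde\tau=\tau+x_\tau(\varphi)$. Since $w\ll e^{-\sqrt S}$ on $[0,3R]$, these displacements satisfy the stated bound. More precisely, $|\tilde\tau-\tau|\le7\ell$ and $|\tilde\tau_i-\tau_i|\le e^{-\sqrt S/2}$.

Put $D(t,y)=k_U(t-y)-k_U(t+y)$ and
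\[
F(\varphi)(t)=\big(k_U*(E+(1-\chi)\varphi)\big)(t)-\sum_\tau\int_\tau^{\tilde\tau}D(t,y)\,dy.
\]
The derivative of $F(\varphi)(t)$ in the direction $\psi$ is
\begin{multline*}
\sum_J\int_J(1-\chi(y))\psi(y)\big(D(t,y)-D(t,\tilde\tau_J)\big)dy\\
+\int_0^R\psi(y)\Big[D(t,y)-\sum_iL_i(y)D(t,\tilde\tau_i)\Big]dy.
\end{multline*}
We have $|y-\tilde\tau_J|\le10\ell$ on $J$, and $w(y)\le w(t)\exp(|t\pm y|^{1/2})$. By the decay of $k'$, the sum over $J$ is $O(\eps_0\|\psi\|_ww(t))$.

With $\tau_i$ in place of $\tilde\tau_i$, the square bracket is an interpolation error, of size $O(U(2U)^m(2R)^m/m!)=O(U2^{-m})$. By \eqref{lag}, restoring $\tilde\tau_i$ changes it by $O(U^2\exp(S^{1/3}-\sqrt S/2))$. So the bracket is at most $1/S$ in modulus. If $|t|\le T+S$, then $w(t)\ge e^{-\sqrt S}$, and the last integral is $O(RS^{-1}\|\psi\|_ww(t))$. The same bound holds for $|t|>T+S$, where the bracket is trivially $O(U\exp(S^{1/3}-|t/2|^{2/3}))=O(w(t))$.

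Hence $F$ has Lipschitz constant at most $\frac12$ on $\mathcal B$, if $\eps_0$ is small. As $\|F(0)\|_w\le\eta$, it has a fixed point $\varphi\in\mathcal B$. Integrate $\varphi=F(\varphi)$ against $h'$, and use $k_U*h'=h'$. This gives \eqref{fix} with $\varrho=-(\chi\varphi)'$. Finally $\varphi=k_{2U}*\varphi$, so $\varphi'\ll\eta Uw$, and the bound for $\varrho$ follows.
\end{proof}

\subsection{Constructing mock fields}

\begin{proposition}\label{complete}
There is an absolute constant $A$ with the following property. Let $X\ge2$, and let $K$ be a formal field of degree $n\ge12$ in which all primes $p>X$, with at most one exception, have type $0$. Suppose that
\begin{equation}\label{margin}
A\log(X+|t|)\le\rho_K(t)\le X^{1/A}\log(X+|t|)\qquad(t\in\R).
\end{equation}
By changing some primes $p>X$ from type $0$ to type $\pm1$, one obtains $2^{\aleph_0}$ mock fields $K'$ with distinct zeta functions. For each of them $\zeta_{K'}/\zeta$ is entire and, with $\delta=1/\log X$,
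\begin{equation}\label{Nest}
\int_{|t|\le T-\delta}\rho_K-2\le N_{K'}(T)-N_\Q(T)\le\int_{|t|\le T+\delta}\rho_K+2\qquad(\delta\le T\le X^{1/A}).
\end{equation}
\end{proposition}

\begin{proof}
We take $A$ large. By \eqref{margin}, $X\ge A^A$. Put $X_j=2^jX$. At stage $j\ge0$ we shall have a formal field $K_j$, which differs from $K$ only at primes in $(X,X_j]$, a height $T_j\in[X_j^\kappa,X_j^\kappa+1]$, and a measure
\[
\mu_j=\sum_{\tau\in\cZ_j}(\delta_\tau+\delta_{-\tau})+\rho_j(t)\,dt.
\]
Here $\cZ_j$ is finite, and $\rho_j$ is even and vanishes on $[-T_j,T_j]$. They will satisfy, for all $g\in\cD$,
\begin{equation}\label{defect}
\int h\,d\mu_j-W_{K_j}(g)=2\int_{(\log X_j,\infty)}g(u)\big(\widehat\alpha_j(u)\,du+d\beta_j(u)\big),
\end{equation}
where $\alpha_j$ is an even measure and $\beta_j$ is a measure on $(\log X_j,\infty)$. We maintain the following bounds.
\begin{enumerate}
\item[(a)] $\int(1+t^2)\,d|\alpha_j|\le X_j^{4\kappa}$ and $\int e^{\kappa u}\,d|\beta_j|\le\frac12$.
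\item[(b)] For $|t|>T_j$ the density lies between $\rho_K/2$ and $2\rho_K$, both at stage $j$ and until it is next discretised.
\item[(c)] A point created at height $t$ stays within $O(1/(A\log(X+t)))$ of $t$.
\end{enumerate}
The passage from stage $j$ to stage $j+1$ has two steps. Stage $0$ is obtained from $K_0=K$ and $\rho_K\,dt$, for which the left of \eqref{defect} vanishes, by applying Step 2 alone with $S=0$, $U=\log X$ and $T=T_0$.

\smallskip
\emph{Step 1: primes.} Changing $p$ from type $0$ to type $e=\pm1$ adds $e\lambda_p\delta_{\log p}$ to the measure on the right of \eqref{defect}. It also adds atoms at $k\log p$ for $k\ge2$. By \eqref{b}, their total variation against the weight $e^{\kappa u}$ is $O(p^{2\kappa-1}\log p)$.

Fix in advance a prime $p_j^*\in(X_j,2X_j]$ of type $0$. Give it type $0$ or type $1$ at will, and include its contribution in $\beta_j$. Apply Lemma \ref{window} at $X_j$, with $f=\widehat\alpha_j$ and $\beta=\beta_j|_I$, excluding $p_j^*$ and the exceptional prime. Give the other primes of $(X_j,2X_j]$ the types $e_p$; this defines $K_{j+1}$. Subtract $\pi^{-1}\re\widehat\theta(t)\,dt$ from $\mu_j$, which subtracts $2\int g\,d\theta$ from \eqref{defect}.

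By the definition of $\theta$, the measure on the right of \eqref{defect} now vanishes on $I$. Beyond $I$ it is $\widehat\alpha_j\,du+\beta_{j+1}$, where $\beta_{j+1}$ is the sum of the rest of $\beta_j$, of $\beta'$, and of the new prime-power atoms. Since $3^\kappa<2$,
\[
\int e^{\kappa u}\,d|\beta_{j+1}|\le\int e^{\kappa u}\,d|\beta_j|+O(X_j^{-\kappa}).
\]
As $\beta_0=0$, this proves the second part of (a).

\smallskip
\emph{Step 2: zeros.} Put $S=T_j$ and $U=\log X_{j+1}$. The density on $[0,S]$ is now at most $\exp(-X_j^\kappa)$ in modulus. Remove it, and spread its mass uniformly over $[S,S+1]$. Choose $T=T_{j+1}$ so that the continuous mass on $[S,T]$ is an integer. Cut $[S,T]$ into intervals of continuous mass $1$, and replace the density on each by a new point at its barycentre. Do the same on the negative axis.

Let $E(t)$ be the resulting change in the mass of $[0,t]$, extended as an odd function. Then $\int h\,d\mu$ has changed by $-\int h'E$. Write $E=E_1+E_2$, where $E_2$ comes from the spreading. It is supported in $|t|\le S+1$ and is at most $S\exp(-X_j^\kappa)$ in modulus, so $|E_2|\le w/A$. The function $E_1$ is supported in $S\le|t|\le T$, is bounded by $1$, and has mean zero on each of the intervals. By (b) and \eqref{margin}, these have length $O(1/(AU))$. Hence $k_U*E\ll w/A$.

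By (b) and (c), near any height $t\le T$ the gaps between points are $O(1/(A\log(X+t)))$. For $t\ge S^{1/4}$ this is $O(1/(AU))$. So Lemma \ref{move} applies with $\eta\ll1/A$. Move each $\tau$ by $x_\tau$ and add $\varrho\,dt$; this defines $\mu_{j+1}$.

Let $\alpha$ be the total change in the measure during Step 2. By \eqref{fix}, $\widehat\alpha=0$ on $[-U,U]$. Thus \eqref{defect} holds at stage $j+1$ with $\alpha_{j+1}=\alpha_j+\alpha$. By \eqref{margin},
\[
\int(1+t^2)\,d|\alpha|\ll X_{j+1}^{3\kappa+1/A}\log X_{j+1},
\]
and summing over the stages proves the first part of (a).

\smallskip
\emph{The bounds (b) and (c).} For $|t|>T_j$, the accumulated change in the density is
\[
\ll1+\sum_iX_i^{-\kappa}\cL(t)+\sum_{i\le j}(\log X_i)\exp\big(-(|t|-T_i)^{1/2}\big)\ll\log(X+|t|).
\]
This proves (b) for large $A$. Every application of Step 2 that affects a point created at height $t$ has $U\gg\log(X+t)$. The intervals $[S,T]$ do not overlap and have length at least $1$, so the suprema of their weights $w$ on $[t-1,t+1]$ sum to $O(1)$. The terms $e^{-\sqrt S/2}$ sum to $O(1/(A\log(X+t)))$, because $X\ge A^A$. This proves (c).

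\smallskip
\emph{The limit.} The displacements of each point are summable, so the $\cZ_j$ converge to a multiset $\cZ$. The $K_j$ stabilise at each prime to a formal field $K'$. By (b) and (c), $\mu_j([-t,t])\ll X^{1/A}t\log(X+t)$ for $t\ge1$, uniformly in $j$. For fixed $g$ and large $j$, the right of \eqref{defect} vanishes and $W_{K_j}(g)=W_{K'}(g)$. Hence $2\sum_{\tau\in\cZ}h(\tau)=W_{K'}(g)$, and Lemma \ref{converse} applies.

Different choices at the primes $p_j^*$ give different zeta functions. The points created at stage $0$ lie one in each successive interval of $\rho_K$-mass $1$, and no point moves by more than $\delta$. This gives \eqref{Nest}.
\end{proof}

\section{Completing the proofs}

\subsection{Proof of Theorem \ref{disc}}
By \eqref{B} and Lemma \ref{Basym}, it suffices to construct a mock field with $\log d_K\le B+O(n^{1-c})$.

\emph{Duality.} Consider the convex cone of even distributions $g\mapsto\int h\,d\mu+\int g\,d\nu$, where $\mu,\nu$ are positive even measures and $\mu$ is tempered. It is weak-$*$ closed. Indeed, along a convergent net, testing against elements of $\cP$ shows that the $\nu$ are eventually bounded on each compact set, so a subnet of them converges vaguely. The remaining parts then converge to a positive definite distribution, to which the Bochner--Schwartz theorem applies.

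A function $g\in\cD$ pairs non-negatively with the whole cone exactly when $g,h\ge0$. By \eqref{B} and the Hahn--Banach theorem, there are therefore such $\mu,\nu$ with
\begin{equation}\label{dual}
A_B(g)=\int h\,d\mu+\int g\,d\nu\qquad(g\in\cD).
\end{equation}
Fix $g_0\in\cP$ supported in $[-1,1]$. Testing \eqref{dual} with $Tg_0(Tu)$ shows that $\mu([-T,T])\ll nT\log T$ for $T\ge2$.

For $0<\eta<1$, choose $g\in\cP$ with $A_B(g)\le\eta$. Then $\frac n{2\pi}\int h\Psi\le nc_1-B+1$, so $\int h(t)\min(1,t^2)\,dt\ll(\log n)^{-2}$ by Lemma \ref{Basym}. Hence $1-g(u)\ll(1+u^2)/\log^2n$. It follows that $g\ge\frac12$ for $|u|\le c_0\log n$, with an absolute $c_0\in(0,1]$. Letting $\eta\to0$ in \eqref{dual} shows that $\nu$ vanishes on this interval.

\emph{Smoothing.} Put $w=n^{-c_0/30}$ and $\omega=(B+G)/(2\pi)$. Let $\varphi$ be the multiple of $g_0(u/w)$ with $\int\varphi(u)\cosh(u/2)\,du=1$. Then $\widehat\varphi\ge0$ and $w^2\ll1-\widehat\varphi(t)\ll w^2(1+t^2)$. Applying \eqref{dual} to $g*\varphi$ gives
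\[
f_0(u):=(\nu*\varphi)(u)-2\cosh\frac u2=\int e^{itu}\widehat\varphi(t)\big(\omega(t)\,dt-d\mu(t)\big).
\]
Hence $f_0,f_0',f_0''\ll nw^{-3}\log n$. Put $f(u)=g_0(wu)f_0(u)$. Then $\widehat f/(2\pi)$ is the convolution of $\widehat\varphi\,(\omega-\mu)$ with an even probability density of variance $O(w^2)$. Since $\mu\ge0$ and $(\widehat\varphi\omega)''\ll n$,
\[
\omega-\widehat f/(2\pi)\ge(1-\widehat\varphi)\omega-O(nw^2).
\]
Now $\omega\ll n$ for $|t|\le1$, and $\omega\gg n\cL(t)$ for $|t|\ge1$ by Lemma \ref{Basym}. So, with absolute $c',C>0$,
\begin{equation}\label{pos}
B+G(t)-\widehat f(t)\ge c'nw^2\cL(t)-Cnw^2.
\end{equation}

\emph{Rounding.} Let $\chi:\R\to[0,1]$ be smooth, zero for $u\le\frac13$ and one for $u\ge\frac12$. Put
\[
a(u)=\chi(u)g_0(wu)\big(e^{-u/2}(\nu*\varphi)(u)-1\big).
\]
Then $a\ge-1$, and $2\re\int a(u)e^{u/2+itu}du=\widehat f(t)+O(1)$. The functions $a,a',a''$ are $O(1)$ for $u\le c_0\log n-1$, where $\nu*\varphi$ does not contribute. For larger $u$ they are $O(nw^{-3}e^{-u/2}\log n)$. So Lemma \ref{round} applies with $Y=\frac43$, $Z=e^{1/w}$ and $N=n^{1-c_0/3}$. It gives types $e_p\in[-1,n/2]$, with error $O(Nw^{-2}\cL(t))=o(nw^2\cL(t))$. Also $\sum|e_p|p^{-1}\log p\ll N/w=o(nw^2)$.

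Choose a prime $p_0$ with $\log p_0=B+2Cnw^2+O(1)$; then $p_0>Z$. Let $K$ have discriminant $p_0$ and types $e_p$. By \eqref{rho2} and \eqref{pos},
\[
nw^2\cL(t)\ll\rho_K(t)\ll n^2\cL(t).
\]
Since $\log Z=o(nw^2)$, Proposition \ref{complete} applies with $X=Z$. This proves the theorem with $c=c_0/15$. \qed

\subsection{Proof of Theorem \ref{count}}
Constants may now depend on $n$, $T$ and $\eps$. Put $y=\log d_K$.

The upper bound is the argument of \cite{CCM}. For $U\ge1$, Selberg's majorant and minorant $h^\pm$ of $1_{[-T,T]}$ have integrals $2T\pm2\pi/U$ and are $O((1+t^2)^{-1})$. The corresponding $g^\pm$ are bounded and supported in $[-U,U]$. Formula \eqref{weil} extends to them by approximation, and gives $|\Delta_K(T)|\le y/U+O(e^{U/2})$. Taking $U=2\log(y/\log^2y)$ proves \eqref{ccm} for mock fields.

For the lower bound, fix a small $\eps>0$, and let $d_K=p_0$ be a large prime. Choose $v\in\widehat\cD$ with $0\le v\le1$ and $v(T)\ge1-\eps$. The function
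\[
S_M(x)=\int_0^x(P_M-1)=2\sum_{1\le k<M}\Big(1-\frac kM\Big)\frac{\sin kx}k
\]
tends to $\pi-x$ for $0<x<2\pi$. Fix $M$ with $S_M(\eps)\ge\pi-2\eps$. Choose $U=(2+\eps)\log y+O(1)$ with $UT\equiv\pm\eps\pmod{2\pi}$, and define $f\in\cD$ by
\[
\widehat f(t)=-(1-\eps)\,y\,v(t)\big(P_M(Ut)-1\big).
\]
The function $a=fe^{-u/2}1_{u>0}$ is supported in $[U-O(1),MU+O(1)]$, and Lemma \ref{round} applies to it with $N\asymp y^{-\eps/2}$. With the resulting types, \eqref{rho2} becomes
\[
2\pi\rho_K(t)=y+(1-\eps)yv(t)\big(P_M(Ut)-1\big)+n\cL(t)+O(\cL(t))+O(\log y).
\]
The constant in $O(\cL(t))$ is absolute once $y$ is large, and the first two terms total at least $\eps y$. So \eqref{margin} holds with $X=e^{\sqrt y}$, provided that $n$ exceeds an absolute constant. By \eqref{Nest} and integration by parts, the resulting mock fields satisfy
\[
\Delta_{K'}(T)=\frac{(1-\eps)y}{2\pi}\Big(\frac{2v(T)S_M(\pm\eps)}U+O(U^{-2})\Big)+O(\sqrt y).
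\]
Thus $\pm\Delta_{K'}(T)\ge(\frac12-2\eps)y/\log y$ for large $y$. \qed

\subsection{Proof of Theorem \ref{tv}}
The inequalities $\sum_ff\phi_{p^f}\le1$ are necessary because $K_p$ has dimension $n$. For the other one, use \eqref{weil} and \eqref{gU}, discard the zeros, divide by $n$, and let $n\to\infty$ and then $U\to\infty$.

Conversely, fix $\eps\in(0,1)$ and $P\ge2$, and take $n$ large with $r_1/n\to\vartheta$. For $p\le P$, let $K_p$ be unramified. Give it $\lfloor(1-\eps)\phi_qn\rfloor$ primes of norm $q$ for each power $q\le P$ of $p$, and one further prime, whose degree is then at least $\eps n$. Choose the discriminant $p_0$ with $\log p_0=(D+\eps)n+O(1)$, and give all other primes type $0$. By \eqref{rho} and the hypothesis on $D$,
\[
2\pi\rho_K(t)\ge\eps n/2+n\Psi(t)-O_P(\cL(t)).
\]
Hence $\rho_K(t)\asymp n\cL(t)$, with constants independent of $n$, and Proposition \ref{complete} applies with $X=e^{\sqrt n}$. Now let $\eps\to0$ and $P\to\infty$ slowly. \qed

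\subsection{Proof of Theorem \ref{least}}
Let $d_K=p_0$ be a large prime, and put $y=\log p_0$, $n=\lfloor\sqrt y\rfloor$ and $x=y^2/100$. Take $a:\R\to[-1,0]$ supported in $[\frac13,1+\log x]$ and equal to $-1$ on $[\frac12,\log x]$, with $a',a''\ll1$. Then $2\int|a|e^{u/2}du\le8\sqrt x=\frac45y$. Lemma \ref{round}, with $N\ll\log y$, and \eqref{rho2} give
\[
\sqrt y\,\cL(t)\ll\rho_K(t)\ll y\,\cL(t).
\]
Apply Proposition \ref{complete} with $X=\exp(y^{1/4})$. Every $p\le x$ has type $-1$, so the only prime above it has norm $p^n>x$. \qed

\end{document}
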